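\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=14.8cm,textheight=22.6cm,centering]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\simq}{\sim_{\Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\coreg}{\operatorname{coreg}}
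\newcommand{\dlog}{\operatorname{dlog}}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=3pt}
\title[Volumes and successive minima of log discrepancies]{Anticanonical volumes and successive minima of log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We attach to a klt log Fano pair $(X,B)$ of dimension $n$ a sequence $\eps_1\le\dots\le\eps_n$ that starts with its minimal log discrepancy and extends Minkowski's successive minima from the toric case. We prove that
$\vol(-K_X)\le C_n\prod_{k<n}\eps_k^{-(n-k)2^{k-1}}$,
and that this is the best possible monomial bound. Replacing every $\eps_k$ by $\eps_1$ recovers the bound $C_n\eps^{-(2^n-n-1)}$ of Bie, Du and Yu. It follows that the optimal exponent for $\eps$-lc Fano varieties of coregularity $c$ is $(c+1)2^{n-c}-n-1$. We also prove an interpolation theorem with threshold $c_n\prod_k\eps_k^{2^{k-1}}$, which is of optimal order for every sequence. The proofs apply Minkowski's second theorem in bounded torus charts along a tower of Mori fibre spaces.
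\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
We work over $\C$, and divisors have rational coefficients.

By Birkar's boundedness theorems \cite{Bir19,Bir21}, the anticanonical volume of an $\eps$-lc Fano $n$-fold is bounded in terms of $n$ and $\eps$. Jiang and Zou \cite{JZ24} found the order of growth $\eps^{-4}$ for threefolds. Building on Jiao's projection method \cite{Jiao}, Bie, Du and Yu \cite[Theorem~1.1]{BDY} proved that
\begin{equation}\label{eq:BDY}
 \vol(-K_X)\le C_n\eps^{-(2^n-n-1)}
\end{equation}
for every $\eps$-lc log Fano pair $(X,B)$ of dimension $n$. Ambro's toric examples \cite{Amb16} show that no smaller exponent works.

Estimate \eqref{eq:BDY} uses only the smallest log discrepancy, and it is often far from the truth. For $\PP(1,\dots,1,h)$ it gives the order $h^{2^n-n-1}$, whereas the volume has order $h^{n-1}$. In the language of the geometry of numbers, \eqref{eq:BDY} is a statement about a first minimum. We prove the corresponding statement for all the successive minima.

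A \emph{complement} of a normal projective variety $X$ is a divisor $\Lambda\ge0$ with $(X,\Lambda)$ lc and $K_X+\Lambda\simq0$. Its \emph{rank} is the largest number of components of coefficient one through a point in the crepant boundary on a log resolution. This is Shokurov's regularity \cite{Sho00} plus one. The \emph{coregularity} $\coreg(X)$ is $\dim X$ minus the largest rank of a complement \cite{Mor22}. The lc places of a complement of rank $r$ will play the part of an $r$-dimensional linear subspace.

\begin{definition}\label{def:minima}
Let $X$ be of Fano type and let $(X,B)$ be klt. The \emph{$k$-th minimum} $\eps_k(X,B)$ is the largest $\delta\in(0,1]$ with the following property: some complement of $X$ of rank less than $k$ has among its lc places every prime divisor $E$ over $X$ of log discrepancy $A_{X,B}(E)<\delta$.
\end{definition}

Thus $\eps_1\le\eps_2\le\cdots$, and $\eps_1$ is the largest $\eps\le1$ for which $(X,B)$ is $\eps$-lc. For a toric log Fano pair, the $\eps_k$ are the successive minima of the polytope $\{A_{X,B}\le1\}$, truncated at one (Lemma~\ref{lem:toric}).

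\begin{theorem}\label{thm:main}
For every $n$ there is $C_n>0$ with the following property. Let $X$ be an $n$-dimensional variety of Fano type, let $(X,B)$ be klt with $-(K_X+B)$ nef, and put $\eps_k=\eps_k(X,B)$. Then
\begin{equation}\label{eq:main}
 \vol(-K_X)\le C_n\prod_{k=1}^{n-1}\eps_k^{-(n-k)2^{k-1}}.
\end{equation}
This is the best monomial bound: any inequality $\vol(-K_X)\le C\prod_{k=1}^n\eps_k^{-b_k}$ with $b_k\ge0$ that holds for all klt Fano $n$-folds follows from \eqref{eq:main}, up to the constant.
\end{theorem}

The exponents satisfy
\begin{equation}\label{eq:sums}
 \sum_{k=1}^{r}(n-k)2^{k-1}=(n-r+1)2^r-n-1,
\end{equation}
so their total is $2^n-n-1$. Hence Theorem~\ref{thm:main} contains \eqref{eq:BDY} and improves it by the factor $\prod_k(\eps_1/\eps_k)^{(n-k)2^{k-1}}$. For fourfolds, $\eps^{-11}$ becomes $\eps_1^{-3}\eps_2^{-4}\eps_3^{-4}$. For $\PP(1,\dots,1,h)$ with $h>n$ we have $\eps_1=n/h$ and $\eps_2=1$, and \eqref{eq:main} gives the correct order.

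The minima $\eps_k$ with $k>n-\coreg(X)$ are bounded below in terms of $n$. This has a consequence that does not mention the new invariants.

\begin{corollary}\label{cor:coreg}
There is $C'_n>0$ such that every $\eps$-lc log Fano pair $(X,B)$ of dimension $n$ with $0<\eps\le1$ and $\coreg(X)=c$ satisfies
\[
 \vol(-K_X)\le C'_n\,\eps^{-((c+1)2^{n-c}-n-1)}.
\]
For each $0\le c\le n-1$ the exponent is optimal, already for $\eps$-lc Fano varieties of coregularity $c$.
\end{corollary}

For $c\le1$ this is \eqref{eq:BDY}. For $c=n$ it is Birkar's bound for the volumes of exceptional Fano varieties \cite{Bir19}. The intermediate cases appear to be new. In dimension four the exponents for $c=0,\dots,4$ are $11,11,7,3,0$.

The volume bound comes from a threshold estimate. It refines \cite[Theorem~1.3]{BDY}, where the threshold is $c_n\eps_1^{2^n-1}$.

\begin{theorem}\label{thm:interp}
For every $n$ there is $c_n>0$ such that, for $(X,B)$ as in Theorem~\ref{thm:main} and every effective $D\simq-K_X$,
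\[
 \bigl(X,(1-t)B+tD\bigr)\text{ is lc for }\ 0\le t\le c_n\,\eps_1\eps_2^2\eps_3^4\cdots\eps_n^{2^{n-1}}.
\]
Conversely, for any $0<\delta_1\le\dots\le\delta_n\le1$ there are a toric log Fano pair of Picard number one with $\eps_k\ge\delta_k$ for all $k$, and a divisor $D$, for which log canonicity fails when $t>\prod_k(2\delta_k)^{2^{k-1}}$.
\end{theorem}

Taking $D=B+H$ with $0\le H\simq-(K_X+B)$ gives the same lower bound for the $\alpha$-invariant of a log Fano pair. The minimal log discrepancy enters this bound only to the first power.

\subsection{Outline of the proof}
We decompose $X$ birationally into a tower of Mori fibre spaces with bounded fibres. The main step concerns one of these, of relative dimension $d$. Bounded complements and weak toroidalization show that a valuation computing a threshold is monomial in $d$ rational functions of bounded degree on the generic fibre. In such a chart the log discrepancy is a Lipschitz function of the weights, and it is the minimum of boundedly many convex functions on each of boundedly many cones. Minkowski's second theorem then bounds the log discrepancies on the base by a product of $d+1$ relative minima.

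The theory of $\mathbb P^1$-links shows that the ranks of a complement along the fibre and on the base add up to at most its total rank. So the minima of the total space are shared between the fibre and the base, and Theorem~\ref{thm:interp} follows by induction. Counting jets along the tower gives Theorem~\ref{thm:main}.

The proof does not use \eqref{eq:BDY} or the projection estimates behind it, but it takes three ideas from \cite{BDY}. These are the plan of proving interpolation through Mori fibre spaces before estimating volumes, the approximation of nef parts at finitely many valuations, and the use of characteristic polynomials to control all extensions of a valuation. Reaching a toric problem through complements and toroidal models is due to Birkar \cite{Bir21,BirFib}. In the toric case, the use of the geometry of numbers goes back to \cite{Hen83,LZ91,BB92}. The successive minima of line bundles of Ambro and Ito \cite{AI20} are a different notion, which measures local positivity.

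Sections~\ref{sec:prelim} and~\ref{sec:rank} contain the birational preliminaries and the rank inequality. Sections~\ref{sec:charts} and~\ref{sec:minkowski} treat a single fibration. The inequalities of Theorems~\ref{thm:interp} and~\ref{thm:main} are proved in Sections~\ref{sec:interp} and~\ref{sec:volume}, and all the optimality assertions in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Our terminology follows \cite{KM98}. The boundary of a sub-pair may have arbitrary coefficients. A variety is of Fano type if it underlies a projective klt log Fano pair. On a $\Q$-factorial variety of Fano type, also relatively over a base, every divisor has a terminating MMP and nef divisors are semiample \cite{BCHM}. Fano type is preserved by steps of an MMP, by contractions, and by extracting divisors of log discrepancy at most one for a log Fano pair \cite[Section~2]{PS09}. We define $\vol(-K_X)$ by the growth of $h^0(X,-mK_X)$, so $K_X$ need not be $\Q$-Cartier.

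A \emph{prime} of a function field is a prime divisor $E$ on a normal model, identified with $\ord_E$. A \emph{valuation} is a positive rational multiple of a prime, and log discrepancies are extended homogeneously. The restriction of a valuation to a subfield is a valuation or is trivial. The extensions of a valuation to a finite extension are valuations.

For a nonzero rational $m$-canonical form $\omega$ put $A_\omega(E)=1+\ord_E(\omega)/m$. If $\omega$ is pulled back from a subfield $L'$ of finite index, the ramification formula gives $A_\omega(v)=A_\omega(v|_{L'})$.

\subsection{Admissible functions}
A function $A$ on the valuations of a function field is \emph{admissible} if $A=A_{W,B_W}$ for a smooth projective model $W$ and a divisor $B_W$ with $-(K_W+B_W)$ nef. It is \emph{ordinary} if $A=A_\omega$ for some $\omega$. Rational convex combinations of admissible functions are admissible. A positive admissible function is less than one on only finitely many primes, since these primes are monomial on a log resolution.

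The \emph{boundary} of $A$ on a normal model $X$ is $B_X=\sum(1-A(E))E$, summed over the primes on $X$. We call $A$ \emph{effective on $X$} if $B_X\ge0$, and we use the same words for the generic fibre of a contraction. For projective $X$, the function $A$ is the log discrepancy function of a generalized sub-pair $(X,B_X+M_X)$ in the sense of \cite{BZ16}, with nef part $-(K_W+B_W)$ and $K_X+B_X+M_X=0$.

\begin{lemma}\label{lem:neg}
Let $A$ be admissible and let $(Y,D)$ be a sub-pair on a quasi-projective model. If the boundary of $A$ on $Y$ is at least $D$, then $A\le A_{Y,D}$ on all valuations centred on $Y$.
\end{lemma}
\begin{proof}
We may assume that an open subset of $W$ has a projective birational morphism $p$ to $Y$. The divisor $K_W+B_W-p^*(K_Y+D)$ is anti-nef over $Y$ and has effective pushforward. It is effective by the negativity lemma.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma~6.1]{BDY}}]\label{lem:approx}
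Let $A$ be admissible on a variety $X$ of Fano type, and fix finitely many valuations. There are ordinary functions $A_s$, for rational $0<s<1$, that tend to $A$ at these valuations as $s\to0$ and satisfy
\[
 A_s(E)\le(1-s)A(E)+s\qquad\text{for every prime $E$ on $X$}.
\]
If $A\ge0$ on the valuations centred in a given open subset of a projective model, then $A_s$ can be chosen positive on them.
\end{lemma}
\begin{proof}
Let $(X,\Delta)$ be klt log Fano. Take $W$ to be a high log resolution, with crepant boundary $\Delta_W$. As $-(K_W+\Delta_W)$ is nef and big, there is $\Delta'\ge\Delta_W$ with $(W,\Delta')$ sub-klt and $-(K_W+\Delta')$ ample. Put $B_s=(1-s)B_W+s\Delta'$. Let $G$ be a general member of a very ample system $|-m(K_W+B_s)|$ with $m\ge2$, and let $A_s=A_{W,B_s+G/m}$. The divisor $G$ contains the centre of none of the fixed valuations, and the last assertion follows from Bertini's theorem.
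\end{proof}

In particular, a non-strict inequality involving finitely many valuations holds for all effective admissible functions once it holds for the effective ordinary ones. The same is true with effectivity on a generic fibre.

\subsection{The canonical bundle formula}
Let $f:X\to Z$ be a contraction of normal projective varieties, with generic fibre $F$. A valuation is \emph{horizontal} if it is trivial on $\C(Z)$.

\begin{lemma}\label{lem:push}
Let $A$ be admissible, effective on $F$, and nonnegative on horizontal valuations. Then
\[
 f_*A(\zeta)=\min\{A(v):v|_{\C(Z)}=\zeta\}
\]
is an admissible function of $\C(Z)$. If a prime $E$ with $A(E)\le1$ dominates a prime $P$, then $f_*A(P)\le1$.
\end{lemma}
\begin{proof}
The number $f_*A(P)$ is the generalized lc threshold of the fibre over the generic point of $P$, and it is attained on a log resolution. So $1-f_*A$ is the discriminant b-divisor of $(X,B_X+M_X)$. This generalized sub-pair is generalized lc over the generic point of $Z$. By \cite[Theorem~1.4]{Fil20} the moduli b-divisor is $\Q$-Cartier and b-nef, which means that $f_*A$ is admissible. (Vertical coefficients above one can be removed by subtracting a pullback from $Z$, which leaves the moduli part unchanged.) The last assertion is clear.
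\end{proof}

\subsection{Models with prescribed divisors}
\begin{lemma}\label{lem:model}
Let $f:X\to Z$ be as above, with $X$ $\Q$-factorial and of Fano type. Let $U$ be an open subset of a normal projective birational model $Z'\to Z$, and let $A$ be admissible and nonnegative on the valuations centred over $U$. Let $\mathcal S$ be a set of primes, each dominating $U$ or a prime divisor of $U$, such that:
\begin{enumerate}
\item $\mathcal S$ contains all horizontal primes on $X$, and all but finitely many of the primes on $X$ that dominate a prime divisor of $U$;
\item every prime divisor of $U$ is dominated by a member of $\mathcal S$;
\item $A\le1$ on $\mathcal S$, and the members of $\mathcal S$ not on $X$ are finitely many zeros of $A$.
\end{enumerate}
Then there is a $\Q$-factorial model $Y$ of $\C(X)$, projective and of Fano type over $U$, whose prime divisors are exactly the members of $\mathcal S$.
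\end{lemma}
\begin{proof}
Lemma~\ref{lem:approx} gives an ordinary $A'$ that is positive over $U$, at most one on $\mathcal S$, and less than one on the members not on $X$. Let $W$ be the part over $U$ of a log resolution that maps to $X$ and $Z'$ and carries $\mathcal S$. Let $B'$ be the boundary of $A'$ on $W$. Only finitely many primes on $W$ lie outside $\mathcal S$. Raise the coefficient $b$ of each of them to slightly more than $\max\{b,0\}$. This gives a klt pair $(W,\Gamma)$ with $K_W+\Gamma\simq N\ge0$, where the components of $N$ are exactly the primes outside $\mathcal S$.

On the generic fibre, the support of $\Gamma$ contains the total transform of the boundary of $A'$ on $F$. That boundary is effective and $\Q$-linearly equivalent to the big divisor $-K_F$. Hence $\Gamma$ is big over $U$, and by \cite{BCHM} there is a good minimal model $Y$ over $U$. Only components of $N$ are contracted.

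On the generic fibre $N$ is exceptional over $F$, so the ample model $U'$ of $N_Y$ is birational over $U$. Thus $N_Y$ is the pullback of an effective divisor $N'$ on $U'$ that is ample over $U$. By (2), $N'$ is exceptional over $U$, so it vanishes by the negativity lemma. Therefore $N_Y=0$. Finally $(Y,\Gamma_Y)$ is klt, $K_Y+\Gamma_Y\simq0$, and $\Gamma_Y$ is big over $U$, so $Y$ is of Fano type over $U$.
\end{proof}

\subsection{Complements}
We use \cite[Theorems~1.7 and~1.8]{Bir19} in the following form. Let $Y\to U$ be a contraction of Fano type, let $(Y,D)$ be lc with $D$ reduced, and let $-(K_Y+D)$ be nef over $U$. Then, over a neighbourhood of any point of $U$, there is $\Lambda\ge D$ with $(Y,\Lambda)$ lc and $I(K_Y+\Lambda)\sim0$, where $I$ depends only on $\dim Y$. Recall also that
\begin{equation}\label{eq:antiMMP}
 A_{Y',D'}\le A_{Y,D}\qquad\text{if }Y\dashrightarrow Y'\text{ is a }-(K_Y+D)\text{-MMP}.
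\end{equation}
The next lemma is a standard application of the ACC theorems.

\begin{lemma}\label{lem:acc}
There is $\delta(n)>0$ such that $\eps_k(X,B)\ge\delta(n)$ whenever $(X,B)$ is as in Theorem~\ref{thm:main} and $k>n-\coreg(X)$.
\end{lemma}
\begin{proof}
Every complement has rank less than $k$. So we need only one complement that has all primes with $A_{X,B}<\delta$ as lc places, for a small $\delta$ depending on $n$. Extract these primes on a $\Q$-factorial model $Y\to X$ and let $D$ be their sum. Perturbing $B$ towards a log Fano boundary shows that $Y$ is of Fano type. Run a $-(K_Y+D)$-MMP, ending with $(Y',D')$.

By Lemma~\ref{lem:neg}, $(Y',(1-\delta)D')$ is klt. So $(Y',D')$ is lc for small $\delta$, by the ACC for lc thresholds \cite[Theorem~1.1]{HMX14}. The divisor $-(K_{Y'}+(1-\delta)D')$ is pseudo-effective. If the MMP ended with a Mori fibre space, then $D'$ would be horizontal and $K_{Y'}+tD'$ would be numerically trivial on a general fibre for some $t\in[1-\delta,1)$. The global ACC \cite[Theorem~1.5]{HMX14} excludes this for small $\delta$. Thus $-(K_{Y'}+D')$ is semiample, and $Y'$ has a complement $\Lambda'\ge D'$. By \eqref{eq:antiMMP} its crepant transform on $Y$ is at least $D$, and we push it forward to $X$.
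\end{proof}

\section{The rank of a set of lc places}\label{sec:rank}

For a set $S$ of valuations, let $\rk S$ be the least $l\ge0$ with the following property: for any nonzero rational functions $z_1,\dots,z_m$, the vectors $(v(z_1),\dots,v(z_m))$ with $v\in S$ lie in finitely many linear subspaces of dimension at most $l$. For a nonnegative admissible function $\lambda$, let $S(\lambda)$ be its set of zeros and put $\rk\lambda=\rk S(\lambda)$.

\begin{lemma}\label{lem:rank}
If $S\subset S(\lambda)$ has rank $l\ge1$, then on every projective model some member of $S$ has centre of codimension at least $l$. Moreover, $\rk\lambda$ is the largest codimension of an lc centre on any log resolution or generalized dlt model, or zero if there is none.
\end{lemma}
\begin{proof}
Choose functions $z_i$ showing that $\rk S>l-1$. Take a log resolution that dominates the given model and also resolves their divisors. Each zero of $\lambda$ is monomial at one of finitely many strata. The zeros centred at a stratum of codimension $j$ give vectors in a subspace of dimension at most $j$. So some member of $S$ has centre of codimension at least $l$ on the resolution, and hence on the given model. Conversely, the monomial valuations at a normal crossing lc stratum of codimension $j$ form a set of rank at least $j$, as the local equations of the boundary show.
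\end{proof}

In particular $\rk A_{X,\Lambda}$ is the rank of a complement $\Lambda$, as defined in the introduction.

Let $f:X\to Z$ be a contraction, and let $\zeta$ be a prime of $\C(Z)$ or the trivial valuation, which we denote by $0$. A valuation is \emph{over $\zeta$} if its restriction to $\C(Z)$ is a positive multiple of $\zeta$. Let $S_\zeta(\lambda)$ be the set of zeros of $\lambda$ over $\zeta$. Put $b(0)=0$ and $b(\zeta)=1$ otherwise, and define the \emph{fibre rank}
\[
 \rk_f\lambda=\max_\zeta\bigl(\rk S_\zeta(\lambda)-b(\zeta)\bigr)\ge0.
\]

\begin{proposition}\label{prop:additive}
Let $X$ be $\Q$-factorial and of Fano type, and let $\lambda$ be admissible, nonnegative and effective on $X$. Then $\rk f_*\lambda+\rk_f\lambda\le\rk\lambda$.
\end{proposition}
\begin{proof}
We use \cite[Theorem~1.4]{FS23}, which extends a theorem of Koll\'ar to generalized pairs. Consider a generalized dlt pair whose log canonical class is $\Q$-linearly trivial over the base of a contraction, a point $z$ of the base, and the lc centres whose images contain $z$. The theorem says that each of these contains one that is $\PP^1$-linked to any given minimal one. Linked centres have the same dimension and the same image.

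Fix $\zeta$ attaining $\rk_f\lambda$, and put $l=\rk S_\zeta(\lambda)$, $b=b(\zeta)$ and $p=\rk f_*\lambda$. If $b=1$, then $\zeta$ is a zero of $f_*\lambda$. Take a generalized dlt modification $Z'\to Z$ for $f_*\lambda$, on which $\zeta$ is a divisor if $b=1$; see \cite[Lemma~4.5]{BZ16} and \cite[Section~2]{FS23}. Over each exceptional divisor of $Z'\to Z$ choose a zero of $\lambda$. Apply Lemma~\ref{lem:model} with $U=Z'$ to these zeros and the primes on $X$ that dominate $Z$ or a divisor of $Z$. A further dlt modification gives a generalized dlt model $X'$ of $\lambda$ with a contraction $X'\to Z'$.

Let $V_b$ be the centre of $\zeta$ on $Z'$. By Lemma~\ref{lem:rank} and the linking theorem over a point, $V_b$ contains a stratum of codimension $p$. So there is a chain of strata $V_b\supset V_{b+1}\supset\dots\supset V_p$, with $V_j$ of codimension $j$. Each $V_j$ with $j\ge1$ is the image of an lc centre of $X'$, because zeros of $f_*\lambda$ lift to zeros of $\lambda$.

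By Lemma~\ref{lem:rank}, $X'$ has an lc centre $W_b$ of codimension at least $l$ with image $V_b$; we take $W_0=X'$ if $l=0$. Suppose that $W_j$ has image $V_j$ and $j<p$. Let $z$ be a general point of $V_{j+1}$. An lc centre with image $V_{j+1}$ contains one that is minimal over $z$, and the latter also has image $V_{j+1}$. The linking theorem gives an lc centre $W_{j+1}\subset W_j$ with image $V_{j+1}$, and the inclusion is strict. Thus $W_p$ has codimension at least $l+p-b$, and Lemma~\ref{lem:rank} finishes the proof.
\end{proof}

\section{Bounded charts on a Fano fibre}\label{sec:charts}

In this section and the next, $f:X\to Z$ is a contraction of $\Q$-factorial varieties of Fano type, of relative dimension $d\ge1$. We assume that $\dim X\le n$, that $X$ is $\eta$-lc with $0<\eta\le1$, and that $-K_X$ is ample over $Z$. \emph{Bounded} means bounded in terms of $n$ and $\eta$. The constants $C\ge1\ge c>0$ depend only on $n$ and $\eta$, and may change from line to line. We write $|\cdot|$ for the maximum norm.

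Put $K=\C(Z)$ and let $F$ be the generic fibre. The general fibres are $\eta$-lc Fano varieties, and these form a bounded family \cite[Theorem~1.1]{Bir21}. So a bounded multiple of $-K_F$ embeds $F$ in $\PP^M_K$, with $M$ and $\deg F$ bounded. Degrees on $F$ refer to this embedding.

\subsection{Existence of charts}
A \emph{bounded chart} is a tuple $y=(y_1,\dots,y_d)$ of rational functions on $F$, each a quotient of forms of bounded degree, with the following property. For some nonzero polynomial $h\in K[y]$ of bounded degree, $y$ makes an open subset $F^\circ\subset F$ a finite \'etale cover of $\{h\ne0\}\subset\mathbb G_{m,K}^d$, of bounded degree $N\ge1$.

Fix $\zeta$ as in Section~\ref{sec:rank}. If $\zeta\ne0$, let $y_0\in K$ be a uniformizer; a \emph{weight} is then a vector $w=(w_0,\dots,w_d)\in\Q_{>0}\times\Q^d$. If $\zeta=0$, a weight is a nonzero vector $w=(w_1,\dots,w_d)\in\Q^d$, and $y_0,w_0$ are omitted everywhere. The \emph{Gauss valuation} of weight $w$ on $K(y)$ is
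\[
 \gamma_w\Bigl(\sum_\alpha a_\alpha y^\alpha\Bigr)
 =\min_{a_\alpha\ne0}\Bigl(w_0\zeta(a_\alpha)+\sum_{i=1}^d\alpha_iw_i\Bigr).
\]
Let $Z'\to Z$ be a smooth model carrying a prime divisor $P$ with $\zeta=\ord_P$; put $P=0$ if $\zeta=0$. Let $\omega_Z$ generate $\OO(K_{Z'}+P)$ at the generic point of the centre of $\zeta$, and put
\[
 \omega_y=\dlog y_1\wedge\dots\wedge\dlog y_d\wedge\omega_Z.
\]
Near the fibre of $(\PP^1)^d\times Z'$ over that point, $-\Div\omega_y$ is a reduced simple normal crossing divisor. Hence the zeros of $A_{\omega_y}$ on $K(y)$ over $\zeta$ are exactly the Gauss valuations, and its zeros on $K(F)$ over $\zeta$ are exactly their extensions.

\begin{proposition}\label{prop:chart}
Let $A$ be admissible, effective on $F$, and nonnegative on the horizontal valuations and on those over $\zeta$. Then every zero of $A$ over $\zeta$ extends a Gauss valuation of some bounded chart.
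\end{proposition}
\begin{proof}
We may assume that the zero is a prime $E$. Let $U\subset Z'$ be a neighbourhood of the generic point of the centre of $\zeta$, which we shrink freely.

\emph{Step 1: a bounded complement.} We may assume that $U\setminus P\to Z$ is an open immersion, and that on a log resolution every vertical boundary component of $A$ over $U$ dominates $P$. Then $A\ge0$ over $U$. Apply Lemma~\ref{lem:model} to $E$ and the primes on $X$ that dominate $U$ or a prime divisor of $U$ other than $P$. On the resulting model $Y$ the boundary of $A$ is at least $E$. So $-(K_Y+E)$ is pseudo-effective over $U$, and an MMP makes it nef over $U$. The final pair is lc by Lemma~\ref{lem:neg}.

Birkar's theorem and \eqref{eq:antiMMP} now give an $I$-canonical form $\omega$, with $I$ bounded, such that $A_\omega\ge0$ over $U$, $A_\omega(E)=0$, and $A_\omega$ is effective on $F$. Thus $-\Div_F\omega\in|-IK_F|$. Its support lies in a hypersurface $\Sigma\subset\PP^M_K$ of bounded degree that does not contain $F$, for example a cone given by a general linear projection.

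\emph{Step 2: finitely many toroidal families.} The pairs $(F,\Sigma)$ with these bounds, $F$ being geometrically integral, are parametrized by a scheme $T$ of finite type over $\C$. Let $T'\subset T$ be a subvariety. Compactify the universal family $\mathcal F\to T'$ and apply weak toroidalization \cite{AK00}, in the form of \cite[Theorem~1.1]{ADK13}. It gives a birationally equivalent toroidal morphism
\[
 (\mathcal W,\partial\mathcal W)\longrightarrow(\overline T,\partial\overline T)
\]
of smooth projective varieties with simple normal crossing boundaries, such that $\mathcal W\setminus\partial\mathcal W$ is an open subset of $\mathcal F$ disjoint from the universal hypersurface.

This morphism is log smooth, so its sheaf of relative log differentials is locally free of rank $d$. The sheaf is locally generated by the forms $\dlog g$, with $g$ invertible off the boundary. Cover $\mathcal W$ by finitely many open sets, on each of which it has a basis $\dlog y_1,\dots,\dlog y_d$. Each such tuple defines a generically finite rational map $\mathcal F\dashrightarrow\mathbb G_m^d\times T'$. After shrinking $T'$, we may assume that $T'$ is open in $\overline T\setminus\partial\overline T$, that $\mathcal W\setminus\partial\mathcal W$ meets every fibre over $T'$, and that each tuple is a chart on every fibre, with uniform bounds. By Noetherian induction, finitely many such $T'$ cover $T$. So all these charts are bounded.

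\emph{Step 3: base change.} Our pair $(F,\Sigma)$ is a $K$-point of one of the $T'$. It extends to a morphism $U\to\overline T$ that sends $U\setminus P$ into $T'$, and so to a morphism of log schemes $(U,P)\to(\overline T,\partial\overline T)$. Let $V$ be the base change of $\mathcal W$ in the category of fine saturated log schemes. It is projective and log smooth over $(U,P)$, and its relative log differentials are pulled back from $\mathcal W$; see \cite{Kat89}. Hence $(V,\partial V)$ is a toroidal pair, in particular lc, and $\partial V$ contains the fibre over $P$. The generic fibre of $V\setminus\partial V$ is a dense open subset of $F\setminus\Sigma$.

After shrinking $U$, the boundary of $A_\omega$ on $V$ is supported in $\partial V$. Its coefficients are at most one, so
\[
 0\le A_{V,\partial V}(E)\le A_\omega(E)=0.
\]
Choose the tuple $y$ of an open set that contains the image of the generic point of the centre of $E$ on $V$. Then $\omega_y$ generates $\OO(K_V+\partial V)$ at that point. Thus $A_{\omega_y}(E)=0$, as required.
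\end{proof}

\subsection{Lipschitz continuity and convexity}
Fix a bounded chart. For an admissible function $A$ put
\[
 \psi_A(w)=\min\{A(v):v\text{ extends }\gamma_w\}.
\]

\begin{lemma}\label{lem:lipschitz}
Let $A$ be admissible and effective on $F$. Then $|\psi_A(w)-\psi_A(w')|\le C|w-w'|$, provided that $w_0=w'_0$ when $\zeta\ne0$. If $\zeta=0$, then also $|A(v)|\le C|w|$ for every extension $v$ of $\gamma_w$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:approx} we may assume that $A=A_\omega$, with $\omega=g\,\omega_y^{m}$. Then $A(v)=v(g)/m$ for each extension $v$ of a Gauss valuation. Since $\Div_F\omega\le0$, the divisor of zeros of $g$ on $F$ is at most $m$ times the divisor of poles of $\omega_y$. These poles are simple and lie on the divisors of the $y_i$. Hence the level sets of $g$ have degree at most $Cm$.

Clear denominators in the characteristic polynomial of $g$ over $K(y)$ to obtain a primitive polynomial $\Phi=\sum_{j=0}^Na_j(y)x^j\in K[y][x]$. It is the equation of the image of $(y,g)$, raised to the degree of $F$ over that image. So its degree in $y_i$ is either zero or the degree of the map $F\dashrightarrow\mathbb A^d$ given by $g$ and the $y_l$ with $l\ne i$. A general fibre of this map consists of isolated intersection points of a level set of $g$ with $d-1$ hypersurfaces of bounded degree. B\'ezout's theorem gives $\deg a_j\le Cm$.

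The numbers $v(g)$ are the orders of the roots of $\Phi$. By the Newton polygon, each has the form $(\gamma_w(a_i)-\gamma_w(a_j))/(j-i)$, and the least one is
\[
 \min_{j<N,\ a_j\ne0}\frac{\gamma_w(a_j)-\gamma_w(a_N)}{N-j}.
\]
Each $\gamma_w(a_j)$ is $Cm$-Lipschitz in $(w_1,\dots,w_d)$, and is at most $Cm|w|$ in absolute value if $\zeta=0$. Dividing by $m$ proves both assertions.
\end{proof}

\begin{lemma}\label{lem:convex}
The weights can be covered by rational polyhedral cones $\sigma$, each carrying $N$ maps $w\mapsto v_{\sigma,i}(w)$, with the following properties.
\begin{enumerate}
\item For a weight $w\in\sigma$, the $v_{\sigma,i}(w)$ are the extensions of $\gamma_w$, possibly with repetitions.
\item For every admissible $\lambda$ effective on $F$, the function $w\mapsto\lambda(v_{\sigma,i}(w))$ is convex.
\item If $\zeta=0$, the number of cones is bounded. If $\zeta\ne0$, then for each $u$ only boundedly many cones contain a weight $w$ with $|w/w_0-u|\le1$.
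\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\zeta\ne0$. Cut the cone over $\{1\}\times[0,1]^d$ by the hyperplanes $\sum_{i\ge1}\alpha_iw_i=kw_0$, where $k\in\Z$ and $\alpha\in\Z^d$ with $0<|\alpha|\le\deg h$. Subdivide the pieces into unimodular cones of full dimension, and take all their integer translates. If $\zeta=0$, take the maximal cones of a complete unimodular fan refining the hyperplanes $\sum\alpha_iw_i=0$. These choices depend only on $d$ and $\deg h$, which gives (3).

Fix $\sigma$. Let $z=(z_j)$ be the Laurent monomials in $y_0,\dots,y_d$ dual to its generators, and let $R$ be the valuation ring of $\zeta$. If $\zeta\ne0$, then $y_0$ is a monomial in $z$ with positive exponents, and this is the only relation among the $z_j$ over $R$. In both cases the localization of $R[z]$ at the ideal $(z)$ is regular, with parameters $z$ and with the same residue field $\kappa$ as $R$. It embeds in $\mathcal R=\overline\kappa[[z^{1/e}]]$ for each $e\ge1$. A weight $w\in\sigma$ assigns nonnegative values to the $z_j$. The resulting monomial valuation $\widetilde\gamma_w$ of $\mathcal R$ restricts to $\gamma_w$.

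By the choice of the hyperplanes, one term of $h$ has the least value throughout $\sigma$. So $h$ is a Laurent monomial in $z$ times a unit of $\mathcal R$, and $F^\circ$ pulls back to a finite \'etale cover of the spectrum of $\mathcal R[z^{-1}]$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, this cover splits for a suitable $e$. We obtain $N$ homomorphisms $\iota_i:\OO(F^\circ)\to\mathcal R[z^{-1}]$. They give all the embeddings of $K(F)$ over $K(y)$ in an algebraic closure of the fraction field of $\mathcal R$. The extensions of $\gamma_w$ to a normal closure are conjugate, so $v_{\sigma,i}(w)=\widetilde\gamma_w\circ\iota_i$ satisfies (1).

For (2), we may assume that $\lambda=A_\omega$ with $\omega=g\,\omega_y^m$. The form $\omega_y$ has no zeros or poles on $F^\circ$, so $g^{-1}$ is regular there. Thus
\[
 \lambda(v_{\sigma,i}(w))=-\tfrac1m\widetilde\gamma_w\bigl(\iota_i(g^{-1})\bigr)
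\]
is a maximum of linear functions of $w$.
\end{proof}

\section{Successive minima along a fibration}\label{sec:minkowski}

\subsection{A relative Minkowski theorem}
Let $A$ be admissible, positive and effective on $F$. Define $\nu_l(\zeta)$ to be the largest $\delta\le1$ for which there is a nonnegative admissible $\lambda$, effective on $F$, that has $\rk S_\zeta(\lambda)<l$ and vanishes on all primes $E$ over $\zeta$ with $A(E)<\delta$. These numbers are nondecreasing in $l$, and
\[
 \nu_1(\zeta)=\min\bigl(\{1\}\cup\{A(E):E\text{ a prime over }\zeta\}\bigr).
\]

\begin{theorem}\label{thm:relative}
With this notation the following hold.
\begin{enumerate}
\item For every prime $\zeta$ of $K$, we have $f_*A(\zeta)\ge c\,\nu_1(\zeta)\cdots\nu_{d+1}(\zeta)$.
\item Let $A'$ be admissible and effective on $F$. Let $\tau$ be the largest $t\le1$ for which $(1-t)A+tA'$ is nonnegative on horizontal valuations. Then $\tau\ge c\,\nu_1(0)\cdots\nu_d(0)$.
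\end{enumerate}
\end{theorem}
\begin{proof}
In case (1) put $\phi=f_*A(\zeta)$. The function $v\mapsto A(v)-\phi\,v(y_0)$ is admissible and satisfies the hypotheses of Proposition~\ref{prop:chart}. So a valuation attaining $f_*A(\zeta)$ extends $\gamma_u$ in a bounded chart, with $u_0=1$. Put $\chi(w)=w_0$.

In case (2) put $\zeta=0$ and $\phi=\tau$. This number is positive and rational, because it is computed on a log resolution. We may assume that $\tau<1$. Then $(1-\tau)A+\tau A'$ has a horizontal zero $v$. By Proposition~\ref{prop:chart}, $v$ extends some $\gamma_u$, and we rescale so that $|u|=1$. Lemma~\ref{lem:lipschitz} gives $A(v)=\tau(A(v)-A'(v))\le C\tau$. Choose $\chi(w)=\pm w_i$ with $\chi(u)=1$.

In both cases $\psi_A(u)\le C\phi$. On $\R^r$, where $r=d+b(\zeta)$, consider the norm
\[
 \|w\|=\max\{\phi\,|\chi(w)|,\ |w-\chi(w)u|\}.
\]
Lemma~\ref{lem:lipschitz} and homogeneity give
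\begin{equation}\label{eq:norm}
 \psi_A(w)\le C\|w\|\qquad\text{for every weight with }\chi(w)>0.
\end{equation}
The unit ball has volume $2^r/\phi$. By Minkowski's second theorem \cite[Chapter~VIII]{Cas59}, there are linearly independent $w^1,\dots,w^r\in\Z^r$ whose norms $\mu_1\le\dots\le\mu_r$ satisfy $\mu_1\cdots\mu_r\le\phi$. It suffices to show that $\nu_l(\zeta)\le C\mu_l$ for each $l$.

This is clear if $\mu_l\ge1$, so suppose that $\mu_l<1$. A nonzero integer vector with $\chi=0$ has norm at least one. After changing signs, we therefore have $\chi(w^j)\ge1$ for $j\le l$. For positive integers $x$ put
\[
 w(x)=w^1+xw^2+\dots+x^{l-1}w^l.
\]
The point $w(x)/\chi(w(x))$ is a convex combination of the points $w^j/\chi(w^j)$, so it lies within distance one of $u$. By Lemma~\ref{lem:convex}, there is a set of pairs $(\sigma,i)$, of bounded size $J$, such that each $\psi_A(w(x))$ is attained at $v_{\sigma,i}(w(x))$ for a pair in this set. Among $x=1,\dots,lJ$, some $l$ values $x_1,\dots,x_l$ share the same pair. The weights $w(x_j)$ are linearly independent, by the Vandermonde determinant.

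Each $\gamma_{w(x_j)}$ takes integer values, and ramification indices are at most $N$. Hence $v_{\sigma,i}(w(x_j))$ is at least $1/N$ times a prime $E_j$ over $\zeta$. By \eqref{eq:norm}, $A(E_j)\le C\mu_l$.

Now let $\lambda$ be admissible, nonnegative, effective on $F$, and zero on $E_1,\dots,E_l$. By convexity, $\lambda(v_{\sigma,i}(w))=0$ for all weights in the $l$-dimensional cone spanned by the $w(x_j)$. The values of $v_{\sigma,i}(w)$ on $y_0,\dots,y_d$ are the coordinates of $w$, so $\rk S_\zeta(\lambda)\ge l$. This proves $\nu_l(\zeta)\le C\mu_l$.
\end{proof}

A first consequence is a case of Birkar's theorem on the base of a Fano fibration \cite{BirFib}.

\begin{corollary}\label{cor:base}
The base $Z$ is $\eta'$-lc for some $\eta'>0$ depending only on $n$ and $\eta$.
\end{corollary}
\begin{proof}
Given a prime $\zeta$, choose $H\ge0$ on $Z$ that does not contain its centre and makes $f^*H-K_X$ ample. Then $A=A_{X,-f^*H}$ is admissible, effective on $F$, and at least $\eta$ on primes. So $f_*A(\zeta)\ge c\eta^{d+1}$. The function $f_*A$ is effective on $Z\setminus H$, and Lemma~\ref{lem:neg} gives $A_{Z,0}(\zeta)\ge f_*A(\zeta)$.
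\end{proof}

\subsection{Sharing the minima between fibre and base}
For the induction we extend Definition~\ref{def:minima}. Let $A$ be admissible, positive and effective on $X$. Let $e_k(X,A)$ be the largest $\delta\le1$ for which there is a nonnegative admissible $\lambda$, effective on $X$, that has $\rk\lambda<k$ and vanishes on all primes with $A<\delta$. Put
\[
 \Theta_m(X,A)=\prod_{k=1}^m e_k(X,A)^{2^{k-1}},\qquad\Theta_0=1.
\]
These numbers do not decrease under a birational contraction of $X$.

\begin{proposition}\label{prop:step}
Let $A$ be admissible, positive and effective on $X$, and let $A'$ and $\tau$ be as in Theorem~\ref{thm:relative}(2). For $0\le m\le\dim Z$,
\[
 \tau\,\Theta_m(Z,f_*A)\ge c\,\Theta_{m+d}(X,A).
\]
\end{proposition}
\begin{proof}
For $1\le k\le\dim X$ let $\lambda_k$ realize $e_k=e_k(X,A)$, and put $p_k=\rk f_*\lambda_k$ and $q_k=\rk_f\lambda_k$. By Proposition~\ref{prop:additive}, $p_k+q_k<k$. For $i,j\ge1$ define
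\[
 \beta_i=\max\{e_k:p_k<i\},\qquad \rho_j=\max\{e_k:q_k<j\},
\]
and put $\beta_0=\rho_0=0$. Both sequences are nondecreasing. If $k=i+j$, then $p_k<i$ or $q_k<j$. Therefore
\begin{equation}\label{eq:merge}
 \max\{\beta_i,\rho_j\}\ge e_{i+j}\qquad(1\le i+j\le\dim X).
\end{equation}

A function $\lambda_k$ with $q_k<j$ and $e_k=\rho_j$ shows that $\nu_j(0)\ge\rho_j$, and that $\nu_{j+1}(\zeta)\ge\rho_j$ for every prime $\zeta$. Next choose $k$ with $p_k<i$ and $e_k=\beta_i$. If $\zeta$ is not a zero of $f_*\lambda_k$, then no prime over $\zeta$ is a zero of $\lambda_k$, and so $\nu_1(\zeta)\ge\beta_i$. Theorem~\ref{thm:relative}(1) then bounds $f_*A(\zeta)$ from below. Since $f_*\lambda_k$ is nonnegative, effective on $Z$ and of rank less than $i$, we obtain
\[
 e_i(Z,f_*A)\ge c\,\beta_i\prod_{j=1}^d\max\{\beta_i,\rho_j\},
 \qquad \tau\ge c\prod_{j=1}^d\rho_j.
\]
Consequently
\begin{equation}\label{eq:product}
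 \tau\,\Theta_m(Z,f_*A)\ge c\prod_{j=1}^d\rho_j\cdot
 \prod_{i=1}^m\Bigl(\beta_i\prod_{j=1}^d\max\{\beta_i,\rho_j\}\Bigr)^{2^{i-1}}.
\end{equation}

Merge $\beta_1,\dots,\beta_m$ and $\rho_1,\dots,\rho_d$ into one nondecreasing list, keeping the order within each sequence. Replace each maximum in \eqref{eq:product} by the later of its two entries. By \eqref{eq:merge}, the entry in position $k$ is at least $e_k$. If this entry is $\beta_i$ and $j$ of the $\rho$'s precede it, then $k=i+j$ and its exponent is $(j+1)2^{i-1}\le2^{k-1}$. If it is $\rho_j$ and $i$ of the $\beta$'s precede it, then $k=i+j$ and its exponent is $1+(2^i-1)\le2^{k-1}$. All entries are at most one, so the proposition follows.
\end{proof}

\section{Interpolation along a tower of Mori fibre spaces}\label{sec:interp}

Let $(X,B)$ be as in Theorem~\ref{thm:main}. Let $X_0\to X$ be a small $\Q$-factorialization followed by a $\Q$-factorial terminalization of the underlying variety \cite[Corollary~1.4.3]{BCHM}. Then $X_0$ is of Fano type, and the log discrepancy function of every pair on $X$ is effective on $X_0$. In particular
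\begin{equation}\label{eq:start}
 H^0(X,-mK_X)\subset H^0(X_0,-mK_{X_0}),\qquad
 e_k(X_0,A_{X,B})\ge\eps_k(X,B).
\end{equation}
Run a $K_{X_0}$-MMP, pass to the base of the resulting Mori fibre space, and repeat. This gives a tower
\[
 X_0\dashrightarrow Y_0\xrightarrow{f_0}X_1\dashrightarrow Y_1\xrightarrow{f_1}\cdots\longrightarrow X_\ell=\text{point}
\]
of $\Q$-factorial varieties of Fano type, with $\ell\le n$. By Corollary~\ref{cor:base} they are all $\eta$-lc, for some $\eta>0$ depending only on $n$. From now on $c$ and $C$ therefore depend only on $n$.

Put $K_j=\C(X_j)$ and $n_j=n-\dim X_j$. For $i\le j$, an admissible function of $K_i$ is \emph{effective on $X_i$ over $K_j$} if it is at most one on the primes on $X_i$ that are trivial on $K_j$. This property passes to $Y_i$. For $i<j$ it also passes to $X_{i+1}$ whenever Lemma~\ref{lem:push} applies.

\begin{proposition}\label{prop:tower}
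Let $i\le j$, and let $A,A'$ be admissible functions of $K_i$. Suppose that $A$ is positive and effective on $X_i$, and that $A'$ is effective on $X_i$ over $K_j$. Then $(1-t)A+tA'$ is nonnegative on the valuations trivial on $K_j$, for
\[
 0\le t\le c\,\Theta_{n_j-n_i}(X_i,A).
\]
\end{proposition}
\begin{proof}
We use induction on $j-i$; for $i=j$ there is nothing to prove. Put $f=f_i$, let $\tau$ be as in Theorem~\ref{thm:relative}(2), and put $A''=(1-\tau)A+\tau A'$. By Lemma~\ref{lem:push}, the induction hypothesis applies to $f_*A$ and $f_*A''$, with the parameter $t'=c\,\Theta_{n_j-n_{i+1}}(X_{i+1},f_*A)$.

Let $v$ be trivial on $K_j$. If $v$ is horizontal for $f$, then $A(v)$ and $A''(v)$ are nonnegative. Otherwise let $\zeta$ be its restriction to $K_{i+1}$. Then
\[
 (1-t')A(v)+t'A''(v)\ge(1-t')f_*A(\zeta)+t'f_*A''(\zeta)\ge0.
\]
So the conclusion holds for $t=\tau t'$, and by convexity for all smaller $t\ge0$. Proposition~\ref{prop:step} gives $\tau t'\ge c\,\Theta_{n_j-n_i}(Y_i,A)\ge c\,\Theta_{n_j-n_i}(X_i,A)$.
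\end{proof}

\begin{proof}[Proof of the threshold bound in Theorem~\ref{thm:interp}]
Apply Proposition~\ref{prop:tower} with $i=0$, $j=\ell$, $A=A_{X,B}$ and $A'=A_{X,D}$, and use \eqref{eq:start}.
\end{proof}

\section{Counting sections and the main theorem}\label{sec:volume}

We keep the tower of Section~\ref{sec:interp} and put $A=A_{X,B}$. Fix a canonical divisor on $X_0$ and an integer $m\ge1$. Regard $H^0(X_0,-mK_{X_0})$ as a subspace of the field $K_0$, and let $V_j\subset K_0$ be its linear span over $K_j$.

\begin{proposition}\label{prop:count}
For $0\le j<\ell$ and $d=n_{j+1}-n_j$,
\[
 \dim_{K_{j+1}}V_{j+1}\le C\Bigl(\frac{m}{\Theta_{n_j}(X_0,A)}\Bigr)^{d}\dim_{K_j}V_j.
\]
\end{proposition}
\begin{proof}
Put $K=K_{j+1}$, and let $F$ be the generic fibre of $f_j$, so that $K(F)=K_j$. Choose a basis $s_1,\dots,s_r$ of $V_j$ over $K_j$. Every $s\in V_{j+1}$ is uniquely a sum $\sum g_i(s)s_i$ with $g_i(s)\in K(F)$.

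Let $W$ be a smooth projective model of $K_0$ that maps to $X_0$ and $Y_j$, with $A=A_{W,B_W}$. Let $\Xi\subset W$ be the union of the exceptional locus over $X_0$ and the supports of $B_W$, $K_W$ and the $\Div s_i$. There is a dense open subset of $F$ with three properties: it is smooth; all the $g_i(s)$ are regular on it; and over it $W_K\to F$ is smooth, with no component of a fibre contained in $\Xi$. A general linear section gives a closed point $x$ in this subset with $[K(x):K]\le\deg F$.

Let $v$ be the order of vanishing along a component of the fibre over $x$. Then $v|_{K_j}=\ord_x$, $A(v)=d$ and $v(s_i)=0$.

Suppose that $s\ne0$ and that all the $g_i(s)$ vanish to order at least $k$ at $x$. Then $v(s)\ge k$. Let $A'$ be the ordinary function with boundary $\frac1m\Div s-K_{X_0}$ on $X_0$. It is effective on $X_0$ over $K$, and $A'(v)\le d-k/m$. By Proposition~\ref{prop:tower}, there is a rational $t\in[c\,\Theta_{n_j}(X_0,A),1]$ for which $(1-t)A+tA'$ is nonnegative on the valuations trivial on $K_j$. We may therefore push this function down the tower by Lemma~\ref{lem:push}. The result is an admissible function $a$ of $K_j$, effective on $F$, with
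\[
 a(\ord_x)\le d-tk/m.
\]
On the other hand, $a(\ord_x)\ge d-\deg(-K_F)$. For an ordinary function effective on $F$, this holds because the multiplicity of its boundary at $x$ is at most the degree of that boundary. The general case follows from Lemma~\ref{lem:approx}.

Hence $k\le k_0$, where $k_0=\lfloor Cm/\Theta_{n_j}(X_0,A)\rfloor$. So the $K$-linear map $s\mapsto(g_i(s))_i$ embeds $V_{j+1}$ in $(\OO_{F,x}/\mathfrak m_x^{k_0+1})^{r}$. This space has dimension $[K(x):K]\binom{k_0+d}{d}r$ over $K$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{thm:main} and Corollary~\ref{cor:coreg}]
We have $\dim_{K_0}V_0\le1$ and $V_\ell=H^0(X_0,-mK_{X_0})$. The numbers $\Theta_i=\Theta_i(X_0,A)$ are nonincreasing in $i$. Multiplying the inequalities of Proposition~\ref{prop:count} and using \eqref{eq:start}, we obtain for every $m\ge1$
\begin{align*}
 h^0(X,-mK_X)&\le Cm^n\prod_{j=0}^{\ell-1}\Theta_{n_j}^{-(n_{j+1}-n_j)}
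 \le Cm^n\prod_{i=0}^{n-1}\Theta_i^{-1}\\
 &\le Cm^n\prod_{k=1}^{n-1}\eps_k^{-(n-k)2^{k-1}}.
\end{align*}
This proves \eqref{eq:main}. For the corollary put $r=n-\coreg(X)$. Use $\eps_k\ge\eps$ for $k\le r$ and Lemma~\ref{lem:acc} for $k>r$, and sum the exponents by \eqref{eq:sums}.
\end{proof}

\section{Examples and remaining questions}\label{sec:examples}

\subsection{Toric pairs}
\begin{lemma}\label{lem:toric}
Let $(X,B)$ be a toric klt log Fano pair and let $0<\delta\le1$. Then $\eps_k(X,B)\ge\delta$ if and only if the lattice vectors with $A_{X,B}<\delta$ span a subspace of dimension less than $k$.
\end{lemma}
\begin{proof}
Every prime with $A_{X,B}<1$ is toric. Let $\mathcal C$ be the cone generated by the lattice vectors in question, and let $\omega$ be the invariant volume form. A complement has log discrepancy function $A_{\omega^m/g}$ for a Laurent polynomial $g$. On toric valuations this is the convex function $-v(g)/m$. If it vanishes on the generators of $\mathcal C$, then it vanishes on $\mathcal C$, and the rank is at least $\dim\mathcal C$.

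Conversely, let $Q$ be the intersection of the dual cone of $\mathcal C$ with the polytope of $-K_X$. Let $g$ be general with Newton polytope $mQ$, where $m\ge2$ is sufficiently divisible. On a toric resolution refining the normal fan of $Q$, the boundary of $A_{\omega^m/g}$ has simple normal crossings. Its toric coefficients are $1+\min_Q\langle\cdot,v\rangle$, and its other coefficients are $1/m$. So it defines a complement of $X$ whose lc places are the toric valuations in $\mathcal C$. This complement has rank $\dim\mathcal C$.
\end{proof}

The next family extends Ambro's examples \cite{Amb16}, which are the case $h_1=\dots=h_r$. Given positive integers $h_1\le\dots\le h_r$, put
\[
 L_0=1,\qquad q_j=h_jL_{j-1}+1,\qquad L_j=L_{j-1}q_j,\qquad
 a_j=\frac{h_j}{q_j}=\frac1{L_{j-1}}-\frac1{L_j}.
\]
Then $\sum a_j=1-1/L_r$ and $L_r\ge\prod_jh_j^{2^{r-j}}$. Write the integer vector $L_r(a_1,\dots,a_r)$ as $g\xi$, with $\xi$ primitive and $g\ge1$. Let $T$ be the complete toric variety whose rays are $\xi$ and the negatives of the standard basis vectors. Let $S$ be the divisor of $\xi$, and put $B_T=(1-1/g)S$. The pair $(T,B_T)$ is klt log Fano of Picard number one, and its log discrepancy function on $\Z^r$ is
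\[
 A(x)=\frac{s}{L_r}+\sum_j(sa_j-x_j)=s-\sum_jx_j,
 \qquad s=\max\{0,x_1/a_1,\dots,x_r/a_r\}.
\]

\begin{proposition}\label{prop:toricex}
We have $\eps_{r+1-j}(T,B_T)\ge1/h_j$ for $1\le j\le r$. There is an effective $D\sim-K_T$ such that $(T,(1-t)B_T+tD)$ is not lc for $t>1/L_r$.
\end{proposition}
\begin{proof}
Let $x\in\Z^r$ have $\alpha=A(x)<1/h_j$, and put $k=\sum x_i$, so that $s=k+\alpha$. We claim that $x_i=ka_i$ for $i\le j$. Assume this for the indices $l<i$, so that $sa_l-x_l=\alpha a_l$ for them. All terms in the first formula for $A(x)$ are nonnegative. Hence
\[
 0\le sa_i-x_i\le\alpha-\alpha\sum_{l<i}a_l=\alpha/L_{i-1}.
\]
Subtract $\alpha a_i$ and multiply by $q_i$. The integer $q_i(ka_i-x_i)$ lies in $[-\alpha h_i,\alpha/L_{i-1}]\subset(-1,1)$, so it is zero. This proves the claim. The $j$ linear equations are independent because $\sum a_i\ne1$, and Lemma~\ref{lem:toric} gives the first assertion.

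Take $D=(1+\sum\xi_j)S$. Since $\sum\xi_j=(L_r-1)/g$, the interpolated pair has log discrepancy $(1-tL_r)/g$ along $S$.
\end{proof}

Taking $r=n$ and $h_j=\lfloor1/\delta_{n+1-j}\rfloor$ completes the proof of Theorem~\ref{thm:interp}.

Now let all the $h_j$ equal $h$, and write $L=L_r\ge h^{2^r-1}$. The $q_j$ are pairwise coprime, so $g=h$. The pair $(T,B_T)$ is $1/h$-lc, and the polytope of $-(K_T+B_T)$ is the simplex
\begin{equation}\label{eq:simplex}
 \Pi=\{u\in\R^r:u_j\le1,\ \langle u,\xi\rangle\ge-1/h\},\qquad
 r!\vol\Pi=\prod_ja_j^{-1}=L/h^r.
\end{equation}
For $r=n$ this gives the optimality in Corollary~\ref{cor:coreg} in coregularity zero.

\subsection{Optimality in positive coregularity}
In this subsection $c$ denotes the coregularity. We twist $T$ over an orbifold all of whose complements are klt.

\begin{proposition}\label{prop:coregex}
Let $n=r+c$ with $r,c\ge1$. There is $\kappa>0$ such that, for every large integer $h$, some $1/h$-lc Fano $n$-fold of coregularity $c$ has anticanonical volume at least $\kappa\,h^{(c+1)2^r-n-1}$.
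\end{proposition}
\begin{proof}
Put $m_0=c+1$ and $m_1=\dots=m_{c+1}=c+2$. Then
\[
 \sum_i\frac1{m_i}=1+\theta,\qquad\theta=\frac1{(c+1)(c+2)}.
\]
Choose an integer $p\in[\theta h/4,\theta h/2]$ prime to all the $m_i$. Let $\mathbf e_0,\dots,\mathbf e_{c+1}$ generate the rays of $\PP^{c+1}$. The vectors $\mathbf b_i=(p\xi,m_i\mathbf e_i)\in\Z^r\oplus\Z^{c+1}$ are primitive. Let $V$ be the toric variety whose cones are spanned by a cone of $T$ and a proper subset of the $\mathbf b_i$. It has a contraction to $\PP^{c+1}$; let $H$ be the pullback of a hyperplane. Let $B_V$ be $1-1/h$ times the divisor of $(\xi,0)$.

A lattice vector in a cone has the form $(x,0)+\sum t_i\mathbf b_i$ with $t_i\in m_i^{-1}\Z_{\ge0}$, and its log discrepancy is $A(x)+\sum t_i$. If all the $t_i$ vanish, then $x$ is integral. So $(V,B_V)$ is $1/h$-lc for $h\ge c+2$.

The polytope of $\mathcal L=-(K_V+B_V+H)$ lies over the simplex $\Pi$ of \eqref{eq:simplex}. Its fibre over $u$ is a translate of the standard $(c+1)$-simplex, dilated by
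\[
 \varphi(u)=\theta+(1+\theta)p\langle u,\xi\rangle\ge\theta-(1+\theta)\theta/2>0.
\]
Its normal fan is therefore the fan of $V$, and $\mathcal L$ is ample. Let $X\subset V$ be the inverse image of a general hyperplane $Z\cong\PP^c$, and put $B=B_V|_X$. By Bertini's theorem and adjunction, $(X,B)$ is a $1/h$-lc log Fano pair, and
\[
 \vol(-K_X)\ge\mathcal L^n\cdot H=\frac{n!}{c!}\int_\Pi\varphi(u)^c\,du.
\]
At the vertex $(1,\dots,1)$ we have $\varphi\ge\theta L/4$. So $\varphi\ge\theta L/8$ on the copy of $\Pi$ shrunk by one half towards this vertex. The volume is thus at least $\kappa L^{c+1}/h^r\ge\kappa\,h^{(c+1)2^r-n-1}$.

Next we bound the coregularity. Let $\lambda$ be the log discrepancy function of a complement of $X$, and let $f:X\to Z$ be the projection. The coordinate hyperplanes cut out divisors $H_i\subset Z$ whose pullbacks have multiplicity $m_i$. Hence the boundary of $f_*\lambda$ on $Z$ is at least $\Delta=\sum(1-1/m_i)H_i$. By Lemma~\ref{lem:approx}, at any valuation $f_*\lambda$ is a limit of ordinary functions with boundary $(1-s)\Delta+R_s$, where $R_s\ge0$ and $\deg R_s\to\theta$. On projective space we have $v(R_s)\le\deg(R_s)A_{Z,0}(v)$. Also $A_{Z,\Delta}\ge A_{Z,0}/(c+2)$, because $(Z,\sum H_i)$ is lc. Therefore
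\[
 f_*\lambda\ge\Bigl(\frac1{c+2}-\theta\Bigr)A_{Z,0}>0.
\]
So every lc centre on a log resolution dominates $Z$, and $\coreg(X)\ge c$.

Finally let $X'$ be the ample model of $-K_X$. It is a Fano variety, and it is $1/h$-lc by Lemma~\ref{lem:neg}. It has the same anti-pluricanonical sections as $X$ in sufficiently divisible degrees, hence the same volume and coregularity. The exponent in Corollary~\ref{cor:coreg} strictly decreases in $c$ for $c\ge1$. So the upper bound of that corollary forces $\coreg(X')=c$ for large $h$.
\end{proof}

This completes the proof of Corollary~\ref{cor:coreg}.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $\vol(-K_X)\le C\prod_k\eps_k^{-b_k}$ for all klt Fano $n$-folds, with $b_k\ge0$. The varieties of Proposition~\ref{prop:coregex} have $\eps_k\ge1/h$ for $k\le r$, and $\eps_k\ge\delta(n)$ for $k>r$ by Lemma~\ref{lem:acc}. Letting $h\to\infty$ and using \eqref{eq:sums}, we get
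\[
 \sum_{k\le r}b_k\ge\sum_{k\le r}(n-k)2^{k-1}
\]
for $r<n$, and hence also for $r=n$. For any pair, the sequence $\log(1/\eps_k)$ is nonnegative and nonincreasing. Summation by parts gives $\prod_k\eps_k^{-b_k}\ge\prod_k\eps_k^{-(n-k)2^{k-1}}$.
\end{proof}

\subsection{Nearly extremal varieties and open points}
Theorem~\ref{thm:main} restricts the pairs that come close to equality in \eqref{eq:BDY}. If $n\ge2$, $(X,B)$ is $\eps$-lc, and $\vol(-K_X)\ge\kappa\,\eps^{-(2^n-n-1)}$, then
\[
 \eps_{n-1}(X,B)\le(C_n/\kappa)^{2^{2-n}}\eps.
\]
So the first $n-1$ minima all have the order of $\eps$, and $\coreg(X)\le1$ once $\eps$ is small in terms of $n$ and $\kappa$.

Two points are not settled here. Our constants are not explicit, because they depend on the boundedness of Fano varieties and complements and on the toroidalization of a universal family. Also, Theorem~\ref{thm:interp} has the optimal order for every sequence of minima, while \eqref{eq:main} is shown to be optimal among monomials and along the sequences comparable to $(\eps,\dots,\eps,1,\dots,1)$. For other sequences a bound that is not a single monomial may be smaller.

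\end{document}
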